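# Non-factorizable QCD corrections to slepton pair production via vector-boson fusion: NNLO and all-order rapidity logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gluon exchange between the two quark lines in vector-boson fusion first contributes at NNLO. We calculate it for $pp\to\tilde\ell^+\tilde\ell^-+2$ jets at leading power for heavy sleptons. Beyond NNLO it grows with the rapidity separation $Y$ of the tagging jets. We obtain the $\alpha_s^3Y$ term in closed form and sum all terms $\alpha_s^2(\alpha_sY)^n$, with full color dependence. The resulting kernel is process independent and applies to Higgs production as well. We determine its effect on the azimuthal correlation of the jets.

PACS Nos: 12.38.Bx, 12.38.Cy, 14.80.Ly

Key Words: QCD corrections, Resummation, Supersymmetry Phenomenology

## *Introduction*

Vector-boson fusion (VBF) gives the LHC access to heavy colorless particles, in events marked by one forward and one backward jet. Slepton pair production in this channel was studied at tree level in Ref. [1]. Konar and Zeppenfeld [2] computed the NLO QCD corrections. They found K factors near unity, and a dip at $90^\circ$ in the azimuthal angle between the tagging jets. We know of no calculation of this process beyond NLO.

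More is known for Higgs production. Corrections confined to one quark line are those of deep inelastic scattering and are available through N³LO [3]. Non-factorizable corrections, which connect the two lines, start at NNLO, where Liu, Melnikov and Penin obtained them in the eikonal approximation [4]. Their result has been extended to Higgs pairs and put in analytic form [5]. Real emission and the first power correction have been added [6], and work on the exact two-loop amplitude has begun [7]. At order $\alpha_s^3$, the term proportional to $\beta_0$ is known [8].

Two other results are related to ours. Glauber-induced logarithms of a jet-veto scale in VBF were recently resummed, without high-energy logarithms [9]. For Drell–Yan production, Schwartz, Yan and Zhu computed two-gluon exchange between spectators and stressed the role of graphs with a Lipatov vertex [10].

Here we calculate the non-factorizable NNLO correction for sleptons. We then show that each further order in $\alpha_s$ brings a power of $Y=\Delta y_{jj}$, which VBF cuts make large, and we sum these BFKL logarithms [11]. To our knowledge they have not been obtained before for any VBF process. The main result is Eq. (4), with the kernel given by Eqs. (11), (16) and (20).

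## *Calculation*

We write transverse vectors as complex numbers, with a bar for conjugation and a dot for the Euclidean product. The jets have transverse momenta $p_1,p_2$, and the slepton pair has transverse momentum $P$. Quark $i$ gives a fraction $z_i$ of its energy to the pair. We define

$$\kappa=\frac{N_c^2-1}{4N_c^2}\,\alpha_s^2,\qquad \eta=\frac{\alpha_sN_c}{\pi}\,Y .$$

As in Ref. [2], quarks are massless, and $s$-channel graphs and identical-quark interference are omitted. We tag the most forward and the most backward jet [12] and sum over all radiation between them.

For $|p_i|,m_W\ll m_{\tilde\ell}$, the gauge-invariant sum of fusion and bremsstrahlung graphs factorizes at the amplitude level [13]:

$$A(p_1,p_2)=\sum_{V_i,\lambda_i}H_{V_1\lambda_1,V_2\lambda_2}\,\varphi_{\lambda_1}(p_1)\,\varphi_{\lambda_2}(p_2),\tag{1}$$

$$(\varphi_+,\varphi_-,\varphi_0)=\frac{\big(c_+\bar p,\;c_-p,\;\sqrt2\,(1-z)m_V\big)}{|p|^2+(1-z)m_V^2}.\tag{2}$$

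Here $\lambda$ is the spin of $V=\gamma,Z,W$ along the beam, and $(c_+,c_-)$ is $(1,1-z)$ or $(1-z,1)$ according to the quark helicity. $H$ is the on-shell amplitude for $V_1V_2\to\tilde\ell^+\tilde\ell^-$, including all factors independent of $p_i$.

Now connect the two lines by a gluon of momentum $k$. Ordinary soft gluons cancel between the incoming and outgoing quark of a line, which have the same color and nearly the same direction. This leaves the Glauber region, $k^+k^-\ll|k|^2$.

If the gluon attaches to line 1 before the boson is emitted, the $k^-$ poles of the quark and boson propagators lie on the same side of the real axis and give zero. If it attaches afterwards, they pinch and put the quark on shell. The same holds for $k^+$ on line 2. What remains is a convolution of $1/|k|^2$ with $A(p_1-k,p_2+k)$.

Such exchanges exponentiate in position space [4,14]. With $x_i$ conjugate to $p_i$, quark 1 acquires the Wilson line $V(x_1)$, where

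$$V(x)=e^{iW^a(x)t^a},\qquad W^a(x)=\alpha_sT_2^a\ln\big(\Lambda^2|x-x_2|^2\big),\tag{3}$$

$T_2$ is the color charge of quark 2, and $\Lambda$ is an infrared regulator. Let $\tilde A$ be the Fourier transform of $A$, and let primes refer to the conjugate amplitude. The squared Born amplitude, times $\delta^2(P+p_1+p_2)$, is then replaced by

$$\int\!\frac{d^2\Delta}{(2\pi)^2}e^{iP\cdot\Delta}\!\int\!\prod_{i=1}^2 d^2x_i\,d^2x_{i'}\,e^{-ip_i\cdot x_{ii'}}\,\tilde A(x_1,x_2)\,\tilde A^*(x_{1'}-\Delta,x_{2'}-\Delta)\Big[1-\frac\kappa2D\Big],\tag{4}$$

with $x_{ab}=x_a-x_b$. The bracket is the color average $S=\langle{\rm tr}\,V(x_1)V'^\dagger(x_{1'})\rangle/N_c$, expanded to second order in the fields. Thus $\langle(W_1-W'_{1'})^2\rangle=\alpha_s^2C_FD$. With $L_{ab}=\ln|x_{ab}|^2$, Eq. (3) gives

$$D^{(0)}=(L_{12}-L_{1'2'})^2.\tag{5}$$

In this order the bracket is the even part of $|x_{12}/x_{1'2'}|^{2\epsilon}$ at $\epsilon=i\sqrt\kappa$. Up to a factor that is a pure phase for imaginary $\epsilon$, the Fourier transform of $|x_{12}|^{2\epsilon}\tilde A$ is

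$$A_\epsilon=-\epsilon\int\frac{d^2k}{\pi}\,\frac{A(p_1-k,p_2+k)}{|k|^{2+2\epsilon}}=-\int_0^\infty\! d\rho\,\rho^{-\epsilon}\frac{d\hat A}{d\rho},\tag{6}$$

where $\hat A$ is the azimuthal average of $A(p_1-k,p_2+k)$ at $|k|^2=\rho$. For arbitrary boson masses, the NNLO correction is therefore

$$\delta|A|^2=\kappa\Big[\,|\partial_\epsilon A_\epsilon|^2-{\rm Re}\,\big(A^*\partial_\epsilon^2A_\epsilon\big)\Big]_{\epsilon=0}.\tag{7}$$

Logarithms $Y$ come from additional gluons at intermediate rapidities. These see the quarks at fixed transverse positions and do not couple to the electroweak particles, so they change only $D$. We use the standard leading-logarithmic rules [15], with separate Wilson lines on the two sides of the cut [16].

Let the gluon be at $x_0$, put $E_a=x_{a0}/|x_{a0}|^2$, and define the adjoint line by $t^aV=U^{ab}Vt^b$. With the measure $(\alpha_s/\pi^2)\,dY\,d^2x_0$, the emission amplitude and the virtual correction to $V_1$ are

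$$E_1\,(U_0-U_1)^{ab}\,V_1t^b,\qquad |E_1|^2\,(U_0-U_1)^{ab}\,t^aV_1t^b.\tag{8}$$

Both vanish without a color field, as expected for color-singlet exchange. Each $W$ costs a factor $\alpha_s$, the rules never lower the number of $W$'s, and terms with one $W$ are traceless. The series $\alpha_s^2(\alpha_sY)^n$ is therefore exactly the part quadratic in the fields.

To extract it we use $U^{ab}=\delta^{ab}+f^{abc}W^c+\dots$ and $f^{abc}t^bt^c=\tfrac i2N_ct^a$. The real term gives $\tfrac12E_1\!\cdot\!E_{1'}(W_0-W_1)(W'_0-W'_{1'})$. The virtual term gives $-\tfrac14|E_1|^2[(W_0-W_1)^2+(W_0-W_1)(W_1-W'_{1'})]$. Adding its mirror image,

$$\begin{aligned}\partial_YS=-\frac{\alpha_s}{4\pi^2}\int d^2x_0\,\big\langle&|E_1|^2(W_0-W_1)(W_0-W'_{1'})+|E_{1'}|^2(W'_0-W'_{1'})(W'_0-W_1)\\&-2E_1\!\cdot\!E_{1'}(W_0-W_1)(W'_0-W'_{1'})\big\rangle.\end{aligned}\tag{9}$$

Write $D_{ab}$ for $D$ with $(x_1,x_{1'})$ replaced by $(x_a,x_b)$. Let $N_{ab}$ be its value with both sources at $x_2$, and $N'_{ab}$ its value with both at $x_{2'}$. These describe $\langle(W_a-W_b)^2\rangle$ and $\langle(W'_a-W'_b)^2\rangle$. Expressing the products in Eq. (9) through squared differences gives a closed equation, free of $\Lambda$:

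$$\begin{aligned}\partial_\eta D_{11'}=\int\frac{d^2x_0}{2\pi}\Big\{&|E_1-E_{1'}|^2\,(D_{10}+D_{01'}-D_{00}-D_{11'})\\&+|E_1|^2(N_{10}-D_{10}+D_{00})+|E_{1'}|^2(N'_{01'}-D_{01'}+D_{00})\Big\}.\end{aligned}\tag{10}$$

Although $D$ depends on four points, Eq. (10) can be reduced to an equation for a function $G$ of one complex variable, with $G(1)=0$. We put

$$D=\mathcal D[G]\equiv G\Big(\frac{x_{12}}{x_{1'2}}\Big)+G\Big(\frac{x_{1'2'}}{x_{12'}}\Big)+G\Big(\frac{x_{12}}{x_{12'}}\Big)+G\Big(\frac{x_{1'2'}}{x_{1'2}}\Big)-G\Big(\frac{x_{12}x_{1'2'}}{x_{12'}x_{1'2}}\Big).\tag{11}$$

The first four arguments are cross ratios with one point at infinity, in the spirit of the Mueller–Tang subtraction [17].

To verify the reduction, let $[ab|cd]=G(u)$ with $u=x_{ac}x_{bd}/(x_{ad}x_{bc})$, and let $\tau=\ln|u|^2$. The dipole form of the BFKL operator [11] is

$$\mathcal KG=\int\frac{d^2x_0}{2\pi}\,|E_a-E_b|^2\big([a0|cd]+[0b|cd]-[ab|cd]\big).\tag{12}$$

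It is Möbius invariant, so $\mathcal KG$ depends only on $u$. Also $\mathcal K\tau=0$. With $\gamma_{ab}=[ab|22']$ and $\Gamma_{ab}=[ab|2\infty]+[ab|\infty2']-\gamma_{ab}$, Eq. (11) reads $D_{ab}=\Gamma_{ab}+\gamma_{a\infty}+\gamma_{\infty b}$. The three parentheses in Eq. (10) become

$$\begin{aligned}&\Gamma_{10}+\Gamma_{01'}-\Gamma_{11'},\\&\gamma_{10}+\gamma_{0\infty}-\gamma_{1\infty}+\big\{G(x_{02}/x_{12})-G(x_{02'}/x_{12'})\big\},\\&\gamma_{\infty0}+\gamma_{01'}-\gamma_{\infty1'}+\big\{G(x_{02'}/x_{1'2'})-G(x_{02}/x_{1'2})\big\}.\end{aligned}$$

Since $E_\infty=0$, the terms outside the braces integrate to $\mathcal D[\mathcal KG]$.

Suppose that $G$ tends to a constant $G_\infty$ as $u\to\infty$, as our solution will. The two terms in the first brace differ by a rescaling of $x_{01}$. Their integrals therefore cancel up to a boundary term at infinity, $\tfrac12G_\infty(L_{12'}-L_{12})$. The second brace likewise gives $\tfrac12G_\infty(L_{1'2}-L_{1'2'})$. The sum is $-\tfrac12G_\infty\mathcal D[\tau]$. Hence the integral in Eq. (10) is infrared finite, and the equation holds if

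$$\partial_\eta G=\mathcal KG-\tfrac12G_\infty\,\tau.\tag{13}$$

The initial value is Lipatov's two-gluon Green function [18],

$$G^{(0)}=\tau\,\big(\tau-\ln|1-u|^2\big).\tag{14}$$

Indeed, this gives $[ab|cd]=(L_{ac}+L_{bd}-L_{ad}-L_{bc})(L_{ac}+L_{bd}-L_{ab}-L_{cd})$, and the five terms of Eq. (11) add up to Eq. (5).

We next compute the N³LO term in $G=G^{(0)}+\eta G^{(1)}+\dots$. Since $G^{(0)}_\infty=0$, it is $\mathcal KG^{(0)}$. Split $G^{(0)}=\tfrac12(\tau^2+\omega)$, where $\omega=\tau(\tau-2\ln|1-u|^2)$ is odd under $u\to1/u$. Choose $(x_a,x_b,x_c,x_d)=(u,1,0,\infty)$ with $|u|<1$. Averaging over the azimuth of $x_0$ at $|x_0|^2=\rho$ gives

$$\mathcal K\tau^2=\int_0^\infty\! d\rho\,\ln\rho\,(\ln\rho-\tau)\left[\frac1{\big|\rho-|u|^2\big|}+\frac1{|\rho-1|}-2\,{\rm Re}\,\frac{\theta(\rho-1)-\theta(|u|^2-\rho)}{\rho-u}\right].$$

Put $a_k^\pm=2/k^3\pm\tau/k^2$ for $k\ge1$. The regions $\rho>1$ and $\rho<|u|^2$ each yield $\sum_ka_k^-(1+|u|^{2k}-2\,{\rm Re}\,u^k)$. The region between them yields $\tau^3/6+2\sum_k(a_k^+-a_k^-|u|^{2k})$. Thus

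$$\mathcal K\tau^2=8\zeta_3-8\,{\rm Re\,Li}_3(u)+4\tau\,{\rm Re\,Li}_2(u)+\tfrac16\tau^3.\tag{15}$$

For $\omega$, substitute $v=(x_0-u)/(x_0-1)$ and $t=\ln|v|^2$. The measure in Eq. (12) becomes $d^2v/(2\pi|v|^2)$, and the parenthesis becomes

$$-2\big[(\tau-\ln|u-v|^2+\ln|1-v|^2)\,t-\tau\ln|1-v|^2\big].$$

The two logarithms have azimuthal averages $\max(t,\tau)$ and $\max(t,0)$. The whole expression thus averages to $2t(t-\tau)$ for $\tau<t<0$ and to zero elsewhere, so $\mathcal K\omega=\tau^3/6$. Altogether,

$$\boxed{G^{(1)}(u)=4\zeta_3-4\,{\rm Re\,Li}_3(u)+2\tau\,{\rm Re\,Li}_2(u)+\tfrac16\tau^3.}\tag{16}$$

The inversion relations of the polylogarithms show that the same expression holds for $|u|>1$. It tends to $4\zeta_3$ at infinity.

For the all-order solution we use Lipatov's conformal partial waves [18]. For integer $n$ and real $\nu$, let $h=\frac{1+n}2+i\nu$, $\tilde h=\frac{1-n}2+i\nu$ and $w=1-u$. Define

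$$\Psi_{n\nu}=\frac{\tan\pi h}{2\pi}\Big[k_h(w)k_{\tilde h}(\bar w)-k_{1-h}(w)k_{1-\tilde h}(\bar w)\Big],\qquad k_h(w)=\frac{\Gamma(h)^2}{\Gamma(2h)}\,w^h\,{}_2F_1(h,h;2h;w).\tag{17}$$

We take the following facts from Ref. [18]. These functions are single valued, complete and orthogonal for the measure $d^2u/|w|^4$, with $\Psi_{-n,-\nu}=\Psi_{n\nu}$. They are eigenfunctions of $w^2\partial_uu\partial_u$ and of its conjugate, with eigenvalues $h(h-1)$ and $\tilde h(\tilde h-1)$. Finally,

$$\mathcal K\Psi_{n\nu}=\chi\,\Psi_{n\nu},\qquad\chi=2\psi(1)-2\,{\rm Re}\,\psi\big(\tfrac{1+|n|}2+i\nu\big).$$

As $u\to0$, $k_h\to-\ln u-2\psi(h)+2\psi(1)$. Together with the transformation $w\to w/(w-1)$ of $k_h$, this gives

$$\Psi_{n\nu}\xrightarrow{u\to0}-\tau+2\chi,\qquad\Psi_{n\nu}(1/u)=(-1)^n\Psi_{n\nu}(u).\tag{18}$$

Hence $\Phi_{n\nu}=\Psi_{n\nu}-(-1)^n\tau$ tends to $2(-1)^n\chi$ at infinity. On this function the right side of Eq. (13) is $\chi\Psi_{n\nu}-(-1)^n\chi\tau=\chi\Phi_{n\nu}$. The $\Phi_{n\nu}$ therefore diagonalize the evolution.

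It remains to expand $G^{(0)}$. For $w\to0$, the coefficients of the two powers in Eq. (17) have product $1/(n^2+4\nu^2)$. This fixes the completeness measure to be $\sum_n\int d\nu\,(n^2+4\nu^2)/4\pi^2$.

The overlap of $G^{(0)}$ with $\Psi_{n\nu}$, multiplied by $|h(h-1)|^2$, is $\int d^2u\,G^{(0)}\partial\bar\partial(|u|^2\partial\bar\partial\Psi_{n\nu})$. This differential operator annihilates $G^{(0)}$ for $u\ne0,1$, so only boundary terms survive. By Eq. (18), $u=0$ gives $2\pi$ and $u=\infty$ gives zero. The term from $u=1$ is a distribution supported at $n=\pm1$, $\nu=0$. Away from that point, the expansion coefficients are

$$C_{n\nu}=\frac{n^2+4\nu^2}{2\pi\big[\nu^2+\frac{(n+1)^2}4\big]\big[\nu^2+\frac{(n-1)^2}4\big]}.\tag{19}$$

The exceptional point can contribute $\Psi_{10}=-\tau$ and its $\nu$-derivatives. These are distinguished by their terms linear in $w$ and $\bar w$, which we now compare.

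Take the Hadamard finite part of the double pole in $C_{\pm1,\nu}$. The coefficient of $w|w|^{2i\nu}$ in $\Psi_{1\nu}$ is $1-2i\nu+O(\nu^2)$, so the linear term of $\sum\int C\Psi$ is $(w+\bar w)(\ln|w|^2-2)$. That of $G^{(0)}$ is $(w+\bar w)\ln|w|^2$. Since $\tau\simeq-(w+\bar w)$, we have $\sum\int C\Psi=G^{(0)}+2\tau$.

With the same prescription, $\int d\nu\,C_{n\nu}$ equals $2$ for $n=0$, $\frac32$ for $|n|=1$, and $\frac1{|n|-1}+\frac2{|n|}+\frac1{|n|+1}$ otherwise. The alternating sum of these numbers is $2$. The subtraction in $\Phi$ thus removes precisely the extra $2\tau$, and

$$\boxed{G(u)=\sum_{n=-\infty}^\infty\int_{-\infty}^\infty d\nu\;C_{n\nu}\,e^{\eta\chi}\,\big[\Psi_{n\nu}(u)-(-1)^n\ln|u|^2\big].}\tag{20}$$

Once $n$ and $-n$ are combined, the integrand is regular at $\nu=0$. At large $|h|$ the weight $C_{n\nu}e^{\eta\chi}$ falls as $|h|^{-2-2\eta}$.

The result passes several analytic checks. For Higgs production, $A\propto\prod_i(|p_i|^2+m_V^2)^{-1}$, and Eq. (7) is the result of Ref. [4]. At $p_i=0$, for example, $A_\epsilon\propto\Gamma(1-\epsilon)\Gamma(2+\epsilon)$ gives their coefficient $1-\pi^2/3$. Eq. (11) is symmetric under exchange of the two quark lines, although Eq. (10) treats them differently. Integration over both $p_i$ sets $x_i=x_{i'}$, where $D=0$, so the jet-inclusive rate receives no correction, as unitarity requires [14]. A comparison of Eqs. (15) and (20) follows below.

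## *Results and Discussions*

Equations (4), (11) and (20) hold for left- and right-type sleptons and for all exchanged bosons. The electroweak process enters only through $A$. The same kernel therefore extends the Higgs and Higgs-pair results of Refs. [4,5] to all orders in $\alpha_sY$.

The remaining integrals can be done explicitly in the region $|p_i|\ll m_W$, where photon exchange dominates. This is the contribution responsible for the steep jet spectrum seen in Ref. [2]. The amplitudes with $J_z=0$ and $J_z=2$ are proportional to $1/(p_1\bar p_2)$ and $1/(p_1p_2)$. In scalar QED their hard coefficients have squared moduli

$$s_0=\frac{m_{\tilde\ell}^4}{(m_{\tilde\ell}^2+l^2)^2},\qquad s_2=\frac{l^4}{(m_{\tilde\ell}^2+l^2)^2},$$

where $l$ is the slepton transverse momentum in the pair frame. We average over its azimuth and over quark helicities. Each photon then has linear polarization $\xi_i=2(1-z_i)/[1+(1-z_i)^2]$.

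To evaluate Eq. (6) we use partial fractions and, for $|a|<|b|$, the azimuthal expansion

$$\int\frac{d^2k}\pi\frac{|k|^{-2\epsilon}}{(k-a)(\bar k-\bar b)}=|a|^{-2\epsilon}\sum_{j\ge1}\frac{(\bar a/\bar b)^j}{j-\epsilon}+|b|^{-2\epsilon}\sum_{j\ge0}\frac{(a/b)^j}{j+\epsilon}.$$

Label the jets so that $r=-p_1/p_2$ has $|r|<1$. Then $A_\epsilon=|p_1|^{-2\epsilon}f_{J_z}A$, with

$$f_0=1+\epsilon\ln|1-r|^2+\epsilon^2\big[\tfrac12\ln|r|^2\ln|1-r|^2+2iB(r)\big]+\dots,\qquad f_2=\frac{1-r|r|^{2\epsilon}}{1-r}.$$

Here $B(r)={\rm Im\,Li}_2(r)+\ln|r|\arg(1-r)$ is the Bloch–Wigner function. The diagonal terms of the cross section contain $|f_{J_z}(\epsilon)|^2$, and the interference of the two $J_z=0$ states contains $f_0(\epsilon)f_0(-\epsilon)$. With $\phi=\arg(p_1/p_2)$, the Born term plus the non-factorizable NNLO term is

$$d\sigma\propto\frac{s_0(1+\xi_1\xi_2\cos2\phi)(1+\kappa F_0)+s_2(1+\kappa F_2)-4\kappa\,s_0\xi_1\xi_2B(r)\sin2\phi}{|p_1|^2|p_2|^2},\tag{21}$$

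$$F_0=\ln\frac{|P|^2}{|p_1|^2}\,\ln\frac{|P|^2}{|p_2|^2},\qquad F_2=-\frac{p_1\cdot p_2}{|P|^2}\,\ln^2\frac{|p_1|^2}{|p_2|^2}.$$

The Born $\cos2\phi$ term produces the dip at $90^\circ$ and has been proposed as a spin diagnostic [19]. Logarithms of the type $F_0$ and $F_2$ were found for Drell–Yan spectators in Ref. [10].

All NNLO terms in Eq. (21) vanish for $|p_1|\ll|p_2|$. In this limit the leading non-factorizable effect comes from the rapidity logarithms, and we can evaluate it to all orders.

Integration over $P$ sets $\Delta=0$. At large $p_2$, Eq. (4) is dominated by the poles of $\tilde A\tilde A^*$ at $x_2=x_{2'}=0$. The singularities of $D$ give only power corrections in $|r|$, because $D$ is continuous at $x_2=x_{2'}$ and at most logarithmic elsewhere. We may therefore set $D=G(u)+G(1/u)$, with $u=x_1/x_{1'}$.

With $y=x_{11'}$, the diagonal and off-diagonal elements of the density matrix of photon 1 carry the measures

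$$\frac{d^2x_1\,d^2x_{1'}}{x_1\bar x_{1'}}=\frac{d^2u\,d^2y}{u\,|1-u|^2},\qquad\frac{d^2x_1\,d^2x_{1'}}{x_1x_{1'}}=\frac{\bar y}{y}\,\frac{d^2u\,d^2y}{u\,(1-\bar u)^2}.$$

Both $u$ integrals of $D$ converge. The first $y$ integral gives $\delta^2(p_1)$, so the azimuthally averaged rate is uncorrected at every order in $\eta$. The second gives $-4\pi/p_1^2$, to be compared with the Born value $4\pi^2/p_1^2$. The whole effect is to multiply the $\cos2\phi$ term by

$$R=1+\frac\kappa{2\pi}\int d^2u\,\frac{G(u)+G(1/u)}{u\,(1-\bar u)^2}.\tag{22}$$

The integral is twice that over the unit disc, where the weight selects positive angular harmonics. There are none in $\tau^2$, in agreement with Eq. (21). In Eq. (15) they are $(2\tau/k^2-4/k^3)u^k$, and each contributes $-6\pi/k^3$. For $N_c=3$,

$$\boxed{R=1-6\zeta_3\,\kappa\,\eta+\dots=1-\frac{4\zeta_3}{\pi}\,\alpha_s^3\,\Delta y_{jj}+\dots}\tag{23}$$

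For even $n$, the eigenvalue equation in $\bar u$ turns $\int d^2u\,\Psi_{n\nu}/[u(1-\bar u)^2]$ into a boundary term. By Eq. (18) it equals $2\pi/[\tilde h(\tilde h-1)]$. Odd $n$ cancel in $G(u)+G(1/u)$. Hence

$$R=1+2\kappa\sum_{n\ {\rm even}}\int d\nu\,\frac{C_{n\nu}\,e^{\eta\chi}}{\tilde h(\tilde h-1)}\;\xrightarrow{\ \eta\gg1\ }\;1-\frac{128\,\kappa\,e^{4\eta\ln2}}{\sqrt\pi\,(14\zeta_3\eta)^{3/2}},\tag{24}$$

which applies while $|R-1|\ll1$. The limit follows from the saddle point at $n=\nu=0$.

Evaluating Eq. (24) by residues checks Eq. (20) against the direct calculation. At order $\eta^0$, the term $n=0$ gives $-4\kappa$ and the others give $+4\kappa$. At order $\eta$, they give $-4\kappa(\zeta_2-\zeta_3)$ and $\kappa(4\zeta_2-10\zeta_3)$. The sum is $-6\zeta_3\kappa$, as in Eq. (23).

The dip thus becomes shallower as the jets separate. For $\alpha_s=0.118$, Eq. (23) reduces the modulation by 1.1% at the cut value $\Delta y_{jj}=4.2$ of Ref. [2], and by 1.5% at $\Delta y_{jj}=6$. These values are several times $\kappa\simeq0.3\%$, the natural size of a non-factorizable NNLO term.

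Our results hold at leading power in $|p_i|/m_{\tilde\ell}$ and $m_W/m_{\tilde\ell}$. Beyond NNLO they have leading-logarithmic accuracy at fixed coupling. The $\alpha_s^3$ term without a factor $Y$ is not computed, and it may matter at LHC separations. Tagging the two hardest jets, or imposing a jet veto, would change the terms with $n\ge1$. We have not folded the formulas with parton distributions.

## *Summary and Conclusions*

We have extended the QCD description of slepton pair production in VBF beyond NLO by calculating the corrections that link the two quark lines. The NNLO term is Eq. (7), which takes the closed form (21) for photon fusion. The $\alpha_s^3Y$ term is fixed by the trilogarithmic function (16), and Eq. (20) sums the entire series $\alpha_s^2(\alpha_sY)^n$. The last two results carry over unchanged to Higgs production, where they supply rapidity-enhanced terms absent from the existing NNLO and $\beta_0\alpha_s^3$ calculations.

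For photon fusion with one tagging jet much softer than the other, this series leaves the rate unchanged and only reduces the linear polarization of the softer photon. It fills in the dip at $90^\circ$, starting at N³LO with relative size $4\zeta_3\alpha_s^3\Delta y_{jj}/\pi$.

## References

[1] D. Choudhury et al., hep-ph/0304192; G.-C. Cho et al., hep-ph/0601063.

[2] P. Konar and D. Zeppenfeld, hep-ph/0612119.

[3] P. Bolzoni, F. Maltoni, S.-O. Moch and M. Zaro, arXiv:1003.4451; M. Cacciari et al., arXiv:1506.02660; F. A. Dreyer and A. Karlberg, arXiv:1606.00840.

[4] T. Liu, K. Melnikov and A. A. Penin, arXiv:1906.10899.

[5] F. A. Dreyer, A. Karlberg and L. Tancredi, arXiv:2005.11334; L. Gates, arXiv:2305.04407.

[6] K. Asteriadis, C. Brønnum-Hansen and K. Melnikov, arXiv:2305.08016; M.-M. Long, K. Melnikov and J. Quarroz, arXiv:2305.12937.

[7] L. Götzfried and A. von Manteuffel, arXiv:2609.37990.

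[8] C. Brønnum-Hansen, M.-M. Long and K. Melnikov, arXiv:2309.06292.

[9] T. Becher, P. Hager, M. Neubert, N. Schalch, J. Scholze and D. Schwienbacher, arXiv:2611.03407.

[10] M. D. Schwartz, K. Yan and H. X. Zhu, arXiv:1801.01138.

[11] E. A. Kuraev, L. N. Lipatov and V. S. Fadin, Sov. Phys. JETP 45 (1977) 199; I. Balitsky and L. N. Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822; A. H. Mueller, Nucl. Phys. B415 (1994) 373.

[12] A. H. Mueller and H. Navelet, Nucl. Phys. B282 (1987) 727.

[13] Z. Kunszt and D. E. Soper, Nucl. Phys. B296 (1988) 253; P. Borel, R. Franceschini, R. Rattazzi and A. Wulzer, arXiv:1202.1904.

[14] I. Z. Rothstein and I. W. Stewart, arXiv:1601.04695.

[15] I. Balitsky, hep-ph/9509348; S. Caron-Huot, arXiv:1309.6521.

[16] M. Hentschinski, H. Weigert and A. Schäfer, hep-ph/0509272; A. Kovner, M. Lublinsky and H. Weigert, hep-ph/0608258; E. Iancu and D. N. Triantafyllopoulos, arXiv:1307.1559; T. Lappi and A. Ramnath, arXiv:1904.00782.

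[17] A. H. Mueller and W.-K. Tang, Phys. Lett. B284 (1992) 123; J. Bartels et al., hep-ph/9501204.

[18] L. N. Lipatov, Sov. Phys. JETP 63 (1986) 904; Phys. Rept. 286 (1997) 131; H. Navelet and R. Peschanski, Nucl. Phys. B507 (1997) 353.

[19] M. R. Buckley and M. J. Ramsey-Musolf, arXiv:1008.5151.
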